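\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\nh}{\nabla_H}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\Z}{\mathscr Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathring W^{1,p}_H(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Gauge balls and overdetermination]{Gauge balls and overdetermination in groups of Heisenberg type: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Vassilev obtained an integral identity for an overdetermined problem for the horizontal $p$-Laplacian, and characterised the gauge balls among domains with partial symmetry. We give short proofs of both theorems. The identity follows from convexity and a dilation. The characterisation follows from the identity and a two-point maximum principle. We use no Euclidean symmetry theorem and no boundary regularity theory. The argument covers every $1<p<\infty$ and every group of Heisenberg type.
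\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Serrin proved in 1971 that a smooth bounded domain whose torsion function has constant normal derivative is a ball \cite{Se}. In a two-page note printed right after that paper, Weinberger \cite{We} derived this result from two properties of an auxiliary function $P$: it never exceeds its boundary value, and its mean equals that value. Garofalo and Lewis \cite{GL} extended the method to the $p$-Laplacian in domains with no regularity, by a much longer argument. The purpose of this note is to give a short proof along Weinberger's lines for the sub-Riemannian version of the problem, which was introduced by Garofalo and Vassilev in \cite{GV}.

Let $\bG=\R^m\times\R^k$, $m\ge2$, $k\ge 1$, be a group of Heisenberg type, with points $x=(z,\sigma)$ and identity $e$. Its law is
\[
(z,\sigma)\circ(z',\sigma')=\big(z+z',\ \sigma+\sigma'+\tfrac12(\sa J_\ell z,z'\da)_{\ell=1}^k\big),
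\]
where the matrices $J_\ell$ are skew-symmetric and
\begin{equation}\label{frame}
z,\ J_1z,\ \dots,\ J_kz\quad\text{are orthonormal whenever } |z|=1 .
\end{equation}
The horizontal gradient and the horizontal $p$-Laplacian are
\[
\nh f=(X_1f,\dots,X_mf)=\nabla_zf+\frac12\sum_{\ell=1}^k \p_{\sigma_\ell}f\,J_\ell z,
\qquad
\Delta_{H,p}f=\sum_{i=1}^mX_i(|\nh f|^{p-2}X_if).
\]
We denote by $\delta_\la(z,\sigma)=(\la z,\la^2\sigma)$ the dilations, by $\Z$ their generator, and by $Q=m+2k$ the homogeneous dimension. The gauge is $N(x)=(|z|^4+16|\sigma|^2)^{1/4}$. The gauge balls are $B_R(x_0)=\{x\mid N(x_0^{-1}\circ x)<R\}$, and $B_R=B_R(e)$.

Throughout, $1<p<\infty$, $p'=\frac p{p-1}$, and $\Om\subset\bG$ is a connected bounded open set. We let $f\ge 0$ be the weak solution of $\Delta_{H,p}f=-|z|^p$ in $\Om$ with zero boundary values. Thus $f$ belongs to $\W$, the closure of $C_0^\infty(\Om)$ in the norm $\|\vf\|_p+\|\nh \vf\|_p$, and
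\begin{equation}\label{ws}
\int_\Om|\nh f|^{p-2}\sa\nh f,\nh\vf\da\,dx=\int_\Om|z|^p\vf\,dx,\qquad \vf\in\W .
\end{equation}
The overdetermined condition $|\nh f|=c|z|$ on $\p\Om$, where $c\ge0$, has the same meaning as in \cite{GV}: for each $\ve>0$ there is an open set $O\supset\p\Om$ such that
\begin{equation}\label{od}
\big||\nh f|-c|z|\big|<\ve\quad\text{and}\quad f<\ve\qquad\text{a.e. in }\Om\cap O .
\end{equation}
The counterpart of Weinberger's function, found in \cite{GV}, is
\[
P=|\nh f|^p+\frac{2p}{(p-1)(Q+p)}\,f\,|z|^p .
\]
The first result computes its integral.

\begin{theorem}\label{T:main}
Assume \eqref{od}, and that the Euclidean gradient of $f$ is bounded in $\Om$. If $c>0$, then
\begin{equation}\label{ii}
\int_\Om P\,dx=c^p\int_\Om|z|^p\,dx .
\end{equation}
If $\p\Om$ is smooth, then necessarily $c>0$.
\end{theorem}

This contains \cite[Theorem 1.2]{GV}, where $\Om$ is smooth, $f\in\Gamma^{2,\alpha}(\overline\Om)$, and $\nabla f\neq0$ on $\p\Om$. Indeed, for such $f$ the functions $X_if$ and $[X_i,X_j]f$ are bounded, and hence so is the Euclidean gradient.

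The set $\Om$ has \emph{partial symmetry} if it is invariant under $(z,\sigma)\mapsto(Sz,\sigma)$ for all $S\in O(m)$. This is equivalent to \cite[Definition 1.6]{GV}.

\begin{theorem}\label{T:ball}
Let $\bG$ be any group of Heisenberg type. If $\Om$ has partial symmetry and \eqref{od} holds, then $c>0$ and $P\equiv c^p|z|^p$ in $\Om$. Moreover, with $R^2=(Q+p)c^{p-1}$ and some $\sigma_0\in\R^k$, we have $\Om=B_R(0,\sigma_0)$ and
\begin{equation}\label{solball}
f(z,\sigma)=\frac{p-1}{2p(Q+p)^{\frac1{p-1}}}\Big(R^{\frac{2p}{p-1}}-N(z,\sigma-\sigma_0)^{\frac{2p}{p-1}}\Big).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.7 and Proposition 1.8]{GV}, which require in addition that $\bG$ have a transitivity property, called Property (H). The exterior problem of \cite[Theorem 1.10]{GV} is not considered here.

Let us compare with the earlier proofs. In \cite{GV} the identity \eqref{ii} is obtained from a Rellich formula, which involves second derivatives, commutators and surface integrals. The characterisation of the ball is obtained by lifting the problem to a Euclidean space of dimension $\frac{Q+p}2$ and applying the theorem of \cite{GL}. That dimension is an integer only when $p$ is even. Also, \cite{GL} requires $|\nh f|/|z|\to c$ at the boundary, which near $z=0$ is more than \eqref{od} provides. For a related Bernoulli problem, the lifting has recently been carried out for weak solutions in \cite{DGGSV}, under these two extra assumptions and Property (H). Martino and Tralli \cite{MT} gave a direct proof by Weinberger's method for $p=2$ in the Heisenberg group, for smooth domains and solutions which are smooth near the boundary.

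Our proof has three steps. We obtain \eqref{ii} by comparing $f$ with $f\circ\delta_\la$, using first derivatives only (Section \ref{S:main}). We prove $P\le c^p|z|^p$ by rewriting it as a Lipschitz estimate and applying the second derivative test at a pair of points (Section \ref{S:bound}). Equality then holds, and this makes the equation linear (Section \ref{S:ops}). The nonlinear equation is never differentiated or regularised. Apart from textbook facts, we need only the two interior regularity theorems stated in Section \ref{S:a}.

Several of the ideas are borrowed. The plan is that of \cite{We} and \cite{GL}, and the variable $|z|^2$ and the dimension $\frac{Q+p}2$ come from \cite{GV}. Domain variations are classical in free boundary problems \cite{AC}, and Pohozaev identities for $C^1$ solutions of convex problems appear in \cite{DMS}. For the doubling of variables see Ishii and Lions \cite{IL}, and for its use in place of a $P$-function see Andrews and Xiong \cite{AX}. The last computation is Weinberger's, in the form that is usual for weighted Laplacians, see e.g.\ \cite{AcC}.

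\section{Some preparatory results}\label{S:prelim}

By Theorem A in Section \ref{S:a}, $f$ is continuous and positive in $\Om$. We assume \eqref{od} and extend $f$ by zero, so that $f\in C(\bG)$. This is all that Theorem \ref{T:main} requires. In the rest of this section $\Om$ has partial symmetry. The following lemma takes the place of Property (H).

\begin{lemma}\label{L:sym}
The function $f$ depends only on $|z|$ and $\sigma$.
\end{lemma}

\begin{proof}
For $\vf\in C_0^\infty(\Om)$, let $\vf^\sharp\in C_0^\infty(\Om)$ be its mean over the spheres $|z|=r$, with $\sigma$ fixed. The components of $\nh\vf$ along the orthonormal vectors $z/r$ and $J_\ell z/r$ are
\[
\p_r\vf\qquad\text{and}\qquad \tfrac r2\,\p_{\sigma_\ell}\vf+\tfrac1r\sa J_\ell z,\nabla_z\vf\da .
\]
The field $J_\ell z$ generates rotations, so the last term has spherical mean zero. The means of these components are therefore $\p_r\vf^\sharp$ and $\frac r2\p_{\sigma_\ell}\vf^\sharp$, and they form a vector of length $|\nh\vf^\sharp|$. Jensen's inequality gives $\|\nh\vf^\sharp\|_p\le\|\nh\vf\|_p$. By density, averaging maps $\W$ to itself and does not increase $\int(\frac1p|\nh\vf|^p-|z|^p\vf)\,dx$. As $f$ is the unique minimiser of this strictly convex functional, $f=f^\sharp$.
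\end{proof}

We may thus write
\[
f(z,\sigma)=g(y),\qquad y=(\xi,t)=\big(\tfrac12|z|^2,\,2\sigma\big)\in E:=[0,\infty)\times\R^k .
\]
Note that $|y|=\frac12N^2$. Let $D\subset E$ be the image of $\Om$, and $D_+=D\cap\{\xi>0\}$. The open set $D_+$ is connected, because $\{z=0\}$ has codimension $m\ge2$ and so does not disconnect $\Om$. The function $g$ is continuous on $E$, positive in $D$, and zero elsewhere. Set
\[
\gamma=\frac{m+p-2}2,\qquad n=k+1+\gamma=\frac{Q+p}2,\qquad d\mu=\xi^\gamma dy .
\]
We have $\nh f=g_\xi z+\sum_\ell g_{t_\ell}J_\ell z$, and the image of the measure $|z|^pdx$ is a constant multiple of $\mu$. By \eqref{frame}, the equation \eqref{ws} gives
\begin{equation}\label{wg}
\int|\nabla g|^{p-2}\sa\nabla g,\nabla\vf\da\,d\mu=\int\vf\,d\mu
\end{equation}
for Lipschitz $\vf$ with compact support in $D$. This support may meet the axis $\{\xi=0\}$. By Theorem B, $g\in C^1(D_+)$, and $g$ is smooth near the points of $D_+$ where $\nabla g\ne0$. Moreover,
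\begin{equation}\label{Pg}
P=|z|^p\Big(|\nabla g|^p+\frac{p'}n\,g\Big),
\end{equation}
and \eqref{od} implies
\begin{equation}\label{odg}
\sqrt\xi\,\big(|\nabla g(y)|-c\big)\to0\qquad\text{as $y\in D_+$ tends to a point of } E\setminus D .
\end{equation}
The next lemma is all we need to know about $g$ on the axis.

\begin{lemma}\label{L:axis}
Let $y_0=(0,t_0)$ and $\ve,C>0$. For neither choice of sign can the inequality
\[
\pm\big(g(y)-g(y_0)\big)\ge\ve\sqrt\xi-C|y-y_0|
\]
hold for all $y\in E$ near $y_0$.
\end{lemma}

\begin{proof}
If $y_0\notin D$, integrating \eqref{odg} in $\xi$ gives $g(\xi,t_0)=o(\sqrt\xi)$, which excludes the inequality. Suppose that it holds with $y_0\in D$. Let $x_0=(0,t_0/2)$ and
\[
u_r(x)=C\pm r^{-2}\big(f(x_0\circ\delta_rx)-f(x_0)\big),\qquad x\in B_1 .
\]
For small $r$ we have $u_r\ge\frac{\ve|z|}{2r}$, $u_r(e)=C$ and $\Delta_{H,p}u_r=\mp r^2|z|^p$. As $r\to0$ this contradicts the Harnack inequality of Theorem A.
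\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

No symmetry is assumed in this section. By hypothesis $f$, extended by zero, is Lipschitz in the Euclidean sense. Write $h=|z|^p$, $V=|\nh f|^{p-2}\nh f$ and $f_\la=f\circ\delta_\la$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\vf\ge0$ be Lipschitz with compact support in $\Om$. The convexity of $|\cdot|^p$, and \eqref{ws} tested with $\vf\,(f_\la-f)$, give
\[
\frac1p\int\vf\big(|\nh f_\la|^p-|\nh f|^p\big)\ge\int\vf\,\sa V,\nh(f_\la-f)\da=\int\big(h\vf-\sa V,\nh\vf\da\big)(f_\la-f).
\]
Here $\int\vf|\nh f_\la|^p=\la^{p-Q}\int(\vf\circ\delta_{1/\la})|\nh f|^p$. Hence the two outer expressions are differentiable at $\la=1$, by dominated convergence. They both vanish there, so their derivatives agree:
\[
\frac1p\int\big((p-Q)\vf-\Z\vf\big)|\nh f|^p=\int\big(h\vf-\sa V,\nh\vf\da\big)\Z f .
\]
Put $u=f-c^p/p'$. Since $\operatorname{div}(h\Z)=(Q+p)h$, we have $\int h\vf\Z f=-\int uh\,(\Z\vf+(Q+p)\vf)$. Therefore
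\begin{equation}\label{local}
\int\vf\Big(\frac{p-Q}p|\nh f|^p+(Q+p)uh\Big)=\int\Big[\Big(\frac1p|\nh f|^p-uh\Big)\Z\vf-\Z f\,\sa V,\nh\vf\da\Big].
\end{equation}

Assume $c>0$. Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take $\vf=\psi(f)\eta$, where $\psi(s)=\chi(s/\ve)$ and $\eta=\chi(|z|/r)$. On the right of \eqref{local}, the terms in which $\eta$ is differentiated contribute $O(r^{m-1})$, uniformly in $\ve$. The other terms add up to
\[
\int\eta\,\psi'(f)\,\Z f\,\Big[\frac{c^ph-|\nh f|^p}{p'}-fh\Big].
\]
Fix $r$ and let $\ve\to0$. The layer $\{\ve\le f\le2\ve\}$ approaches $\p\Om$, so by \eqref{od} the bracket tends to zero uniformly on it. Also, on the part of the layer where $\eta\ne0$ we eventually have $|\nh f|\ge cr/2$. Testing \eqref{ws} with $\psi(f)$, we get
\[
\int\eta\,\psi'(f)|\Z f|\le C_r\int\psi'(f)|\nh f|^p=C_r\int h\,\psi(f)\le C_r\int_\Om h .
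\]
Thus the right side of \eqref{local} tends to zero when first $\ve\to0$ and then $r\to0$, while $\vf\to1$ a.e.\ in $\Om$. We obtain
\[
\frac{p-Q}p\int_\Om|\nh f|^p+(Q+p)\int_\Om fh=\frac{Q+p}{p'}\,c^p\int_\Om h .
\]
The two integrals on the left are equal, by \eqref{ws} with $\vf=f$, and their coefficients add up to $\frac{Q+p}{p'}+2$. Dividing by $\frac{Q+p}{p'}$ gives \eqref{ii}.

Finally, suppose that $\p\Om$ is smooth and $c=0$. Test \eqref{ws} with $\min\{1,\operatorname{dist}(\cdot,\p\Om)/\ve\}$, where the distance is Euclidean. Its gradient is $O(1/\ve)$ and is supported in a set of measure $O(\ve)$, on which $V=o(1)$. In the limit $\int_\Om h=0$, which is absurd.
\end{proof}

\section{A two-point maximum principle}\label{S:bound}

In this section $\Om$ has partial symmetry and \eqref{od} holds. Our goal is the following estimate, which by \eqref{Pg} says that $P\le c^p|z|^p$.

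\begin{proposition}\label{P:bound}
One has $|\nabla g|^p+\frac{p'}n g\le c^p$ in $D_+$.
\end{proposition}

For $K\ge\frac{p'}n\max g$, define on $E$
\begin{equation}\label{rho}
\rho=\rho_K=n\Big(K-\frac{p'}n\,g\Big)^{1/p'} .
\end{equation}
When $\Om=B_R$ and $K=c^p$, this is the function $|y|$. In general, at the points of $D_+$ where $\rho>0$,
\begin{equation}\label{drho}
|\nabla\rho|^p=\frac{|\nabla g|^p}{K-\frac{p'}ng},\qquad \rho\,|\nabla\rho|^{p-2}\nabla\rho=-n|\nabla g|^{p-2}\nabla g .
\end{equation}
If moreover $q=\nabla\rho\ne0$, then \eqref{wg} takes the form
\begin{equation}\label{eqrho}
\tr\big(A(q)D^2\rho\big)+\frac\gamma\xi\,\rho_\xi=\frac{F(|q|)}\rho ,
\end{equation}
where
\[
A(q)=I+(p-2)\frac{q\otimes q}{|q|^2},\qquad F(L)=nL^{2-p}-L^2 .
\]

\begin{lemma}\label{L:two}
Let $K>\frac{p'}n\max g$ and $L>cK^{-1/p}$, and suppose that $\rho$ is not $L$-Lipschitz on $E$. Then there are two points of $E$, at a distance $d>0$, at which $\rho$ takes values $a>b>0$ such that
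\begin{equation}\label{two}
F(L)\Big(\frac1a-\frac{\tau^2}b\Big)\le(n-1)\frac Ld\,(1-\tau)^2\qquad\text{for every }\tau>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the points.} By assumption, the supremum $M$ of $\rho(y)-\rho(\bar y)-L|y-\bar y|$ is positive. Fix a large closed half-ball $B\subset E$. For small $\ve>0$, let $y=(\xi,t)$ and $\bar y=(\bar\xi,\bar t)$ maximise on $B\times B$ the function
\[
\Phi(y,\bar y)=\rho(y)-\rho(\bar y)-L|y-\bar y|+\ve\big(\xi^{1/2}+\bar\xi^{1/2}\big).
\]
Put $a=\rho(y)$, $b=\rho(\bar y)$ and $d=|y-\bar y|$. Then $a-b-Ld\ge M/2$. Since $\rho$ is uniformly continuous, $d$ is bounded below independently of $\ve$. Since $\rho$ equals its maximum outside $D$, we have $\bar y\in D$. Since $d\le\max\rho/L$, both points are interior to $B$, relative to $E$.

Neither point lies on the axis. Indeed, if $\xi=0$, maximality gives $\rho(y)-\rho(y_1)\ge\ve\sqrt{\xi_1}-L|y_1-y|$ for all $y_1=(\xi_1,t_1)$ near $y$. If $\bar\xi=0$, it gives $\rho(y_1)-\rho(\bar y)\ge\ve\sqrt{\xi_1}-L|y_1-\bar y|$ near $\bar y$. Both contradict Lemma \ref{L:axis}, because $g$ is a function of $\rho$ whose derivative lies between two negative constants.

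Let $e_0$ be the unit vector in the direction of $\xi$, and set
\[
\omega=\frac{y-\bar y}d,\qquad s=\frac\ve{2\xi^{1/2}},\qquad \bar s=\frac\ve{2\bar\xi^{1/2}},\qquad q=L\omega-se_0,\qquad \bar q=L\omega+\bar se_0 .
\]
A smooth function with gradient $q$ touches $\rho$ from above at $y$, and one with gradient $\bar q$ touches it from below at $\bar y$. From $-\bar\xi/d\le\sa\omega,e_0\da\le\xi/d$ we get
\begin{equation}\label{lower}
|q|^2,\ |\bar q|^2\ge L^2-C\ve .
\end{equation}
Here and below $C$ is independent of $\ve$. If $y\notin D$, then \eqref{odg} and \eqref{drho}, integrated along segments, give $|\rho(y_1)-\rho(y)|\le(cK^{-1/p}+o(1))|y_1-y|$ as $y_1\to y$. This forces $|q|\le cK^{-1/p}$, against \eqref{lower}. Hence both points lie in $D_+$. The gradients of $\rho$ there are $q,\bar q\ne0$, so $\rho$ is smooth near them.

\smallskip
\emph{Step 2: the second derivative test.} Let $S=A(q)^{1/2}$ and $\bar S=A(\bar q)^{1/2}$, and let $\Pi$ be the orthogonal projection onto $\omega^\perp$. Evaluate $D^2\Phi\le0$ on the vectors $(Sv,\tau\bar Sv)$, and sum over $v$ in an orthonormal basis of $\R^{k+1}$. Since $A\le\Lambda I$ with $\Lambda=\max\{1,p-1\}$, we find
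\[
\tr\big(A(q)D^2\rho(y)\big)-\tau^2\tr\big(A(\bar q)D^2\rho(\bar y)\big)\le\frac Ld\,|\Pi(S-\tau\bar S)|^2+\frac\Lambda2\Big(\frac s\xi+\tau^2\frac{\bar s}{\bar\xi}\Big),
\]
where matrices carry the Hilbert--Schmidt norm. For the first order terms, the inequality $\bar\xi/\xi+\tau^2\xi/\bar\xi\ge2\tau$ gives
\[
\frac{\rho_\xi(y)}\xi-\tau^2\frac{\rho_\xi(\bar y)}{\bar\xi}+\Big(\frac s\xi+\tau^2\frac{\bar s}{\bar\xi}\Big)=\frac Ld(\xi-\bar\xi)\Big(\frac1\xi-\frac{\tau^2}{\bar\xi}\Big)\le\frac Ld(1-\tau)^2 .
\]
We add $\gamma$ times this inequality to the previous one and use \eqref{eqrho}:
\begin{equation}\label{key}
\frac{F(|q|)}a-\tau^2\frac{F(|\bar q|)}b+\Big(\gamma-\frac\Lambda2\Big)\Big(\frac s\xi+\tau^2\frac{\bar s}{\bar\xi}\Big)\le\frac Ld\Big(|\Pi(S-\tau\bar S)|^2+\gamma(1-\tau)^2\Big).
\end{equation}
The coefficient $\gamma-\frac\Lambda2$ is positive, since $2\gamma\ge p>\Lambda$.

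\smallskip
\emph{Step 3: the limit $\ve\to0$.} We have $s/\xi=4s^3/\ve^2$ and, by \eqref{lower}, $|F(|q|)|\le C(1+s^2)$. The same holds at $\bar y$. As $a,b\ge\min\rho>0$, the inequality \eqref{key} with $\tau=1$ yields
\[
s^3+\bar s^3\le C\ve^2(1+s^2+\bar s^2).
\]
Hence $s,\bar s\to0$. Along a subsequence $y$ and $\bar y$ converge, and in the limit $q=\bar q=L\omega$ and $\Pi S=\Pi\bar S=\Pi$. Since $|\Pi|^2+\gamma=k+\gamma=n-1$, dropping the third term of \eqref{key} and passing to the limit proves \eqref{two}.
\end{proof}

With Lemma \ref{L:two} available, we can give the

\begin{proof}[Proof of Proposition \ref{P:bound}]
For large $L$ we have $F(L)<0$, and \eqref{two} fails for $\tau=1$. Hence $\rho_K$ is Lipschitz for $K>\frac{p'}n\max g$, and so is $g$. Fix $0<\theta<1$ and choose now
\[
K=\sup_{D_+}\Big(\theta^{-p}|\nabla g|^p+\frac{p'}n\,g\Big)<\infty .
\]
It suffices to show $\theta^pK\le c^p$, and then let $\theta\to1$. By \eqref{drho}, $|\nabla\rho|\le\theta$ in $D_+\cap\{\rho>0\}$. Since $\rho$ is continuous, and constant outside $D$, it is $\theta$-Lipschitz on $E$.

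We claim that $\rho>0$. If $\rho(y_0)=0$, then $y_0=(\xi_0,t_0)\in D$, and
\[
n|\nabla g|^{p-1}\le\theta^{p-1}\rho\le\theta^p|y-y_0|\qquad\text{in } D_+ .
\]
Testing \eqref{wg} with $\vf=(r-|y-y_0|)_+$ for small $r$, and integrating by parts, we reach the contradiction
\[
n\int\vf\,d\mu\le-\theta^p\int\sa y-y_0,\nabla\vf\da\,d\mu=\theta^p\int\Big(n-\gamma\frac{\xi_0}\xi\Big)\vf\,d\mu\le\theta^pn\int\vf\,d\mu .
\]

Thus $K>\frac{p'}n\max g$, and the choice of $K$ gives $\sup_{D_+}|\nabla\rho|=\theta$. Suppose that $\theta^pK>c^p$. Then Lemma \ref{L:two} applies to every $L<\theta$ close to $\theta$, and \eqref{two} with $\tau=b/a$ gives
\[
nL^{2-p}-L^2\le(n-1)L\,\frac{a-b}d\le(n-1)L\theta .
\]
Letting $L\to\theta$ we get $\theta^{2-p}\le\theta^2$, which is false for $\theta<1$.
\end{proof}

\section{Partial symmetry and gauge balls}\label{S:ops}

It remains to combine the integral identity with the pointwise bound.

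\begin{proof}[Proof of Theorem \ref{T:ball}]
By Proposition \ref{P:bound}, $c>0$, the Euclidean gradient of $f$ is bounded, and $P\le c^p|z|^p$ a.e. Theorem \ref{T:main} then forces equality, so that
\[
|\nabla g|^p+\frac{p'}n\,g=c^p\qquad\text{in }D_+ .
\]
Take $K=c^p$ in \eqref{rho}. By \eqref{drho}, $|\nabla\rho|=1$ in $D_+\cap\{\rho>0\}$, and $\rho$ is $1$-Lipschitz. The function $w=\rho^2/2$ therefore satisfies
\[
\nabla w=-n|\nabla g|^{p-2}\nabla g,\qquad |\nabla w|^2=2w\qquad\text{in }D_+ ,
\]
all terms being zero where $\rho=0$. By \eqref{wg}, $w$ is a weak solution in $D_+$ of the linear equation
\[
\mathscr Lw:=\Delta w+\frac\gamma\xi\,w_\xi=n ,
\]
and so it is smooth there. Applying $\mathscr L$ to $w=\frac12|\nabla w|^2$, and using $\nabla\mathscr Lw=0$, we obtain $n=|D^2w|^2+\gamma(w_\xi/\xi)^2$. Consequently
\[
|D^2w-I|^2+\gamma\Big(\frac{w_\xi}\xi-1\Big)^2=n-2\mathscr Lw+(k+1+\gamma)=0 .
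\]
As $D_+$ is connected, $\nabla w=y-y_0$ for some $y_0=(0,2\sigma_0)$. Hence $\rho=|\nabla w|=\frac12N(z,\sigma-\sigma_0)^2$. Solving \eqref{rho} for $g$ gives \eqref{solball}, first for $z\neq 0$ and then in all of $\Om$ by continuity. In particular $f\in C^1(\Om)$, and $P=c^p|z|^p$ at every point.

Since $f>0$ in $\Om$ and $f=0$ on $\p\Om$, formula \eqref{solball} shows that $\Om\subset B_R(0,\sigma_0)$ and $\p\Om\subset\p B_R(0,\sigma_0)$. The ball is connected, so it coincides with $\Om$.
\end{proof}

\section{Appendix}\label{S:a}

We state here the two known results used above. Both are local and concern interior points only. The first is the subelliptic Harnack inequality of \cite{CDG} and \cite{Lu}, together with its standard consequence, the strong minimum principle.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $1<p<\infty$, and let $u$ be a weak solution of $\Delta_{H,p}u=\phi$ in $B_1$, with $\phi$ bounded. Then $u$ is continuous. If $u\ge0$, then
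\[
\sup_{B_{1/2}}u\le C(\bG,p)\Big(\inf_{B_{1/2}}u+\|\phi\|_\infty^{\frac1{p-1}}\Big).
\]
If $u\ge0$ and $\phi\le0$, then either $u>0$ in $B_1$ or $u\equiv0$.}
\medskip

The second is the Euclidean regularity theorem of \cite{DB} and \cite{To}, followed by Schauder theory.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $1<p<\infty$, and let $\beta>0$ and $\phi$ be smooth functions in an open set $U\subset\R^{k+1}$. Every bounded weak solution $u\in W^{1,p}_{\rm loc}(U)$ of $\operatorname{div}(\beta|\nabla u|^{p-2}\nabla u)=\phi$ has a locally H\"older continuous gradient, and is smooth in $\{\nabla u\ne0\}$.}

\end{document}
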